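\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\C{\mathbb C}\def\p{\partial}
\def\E{\mathcal E}\def\V{\mathcal V}
\title{Recovery of a sound speed and an unknown source from a single microphone in a duct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the wave equation in a half-infinite rectangular duct, in dimension two or three, when both the sound speed and the initial state are unknown. We prove that the pressure recorded at one point of the wall determines both. The speed may be any measurable function that is bounded above and below and equals one outside a compact set. The initial state may be any nonzero compactly supported one, and the recording may start at any time. The only further hypotheses are explicit conditions on the sides of the duct and on the position of the microphone. The speed is still determined when unknown periodic sources act for all time. The proof continues the Laplace transform of the recording around the cut-off frequencies of the duct, which reduces the problem to a linear one for products of harmonic functions. In the appendix we treat rooms of general shape with an attached duct, using measurements on an open set.
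\end{abstract}

\section{Introduction and main results}

In a passive inverse problem, an unknown source emits a wave inside an unknown medium, and one asks whether a recording made outside determines both. The best known instance is photoacoustic tomography, where one seeks the speed $c$ and the initial pressure in $\p_t^2u=c^2\Delta u$. Either unknown can be recovered, under suitable geometric conditions, if the other is given \cite{SU09,SU13a}. When neither is given, the linearized problem is unstable in every scale of Sobolev spaces \cite{SU13b}, and uniqueness is open in general.

In one dimension, early results such as \cite{Pi79} assume that the initial state excites every eigenfunction. Feizmohammadi \cite{Fe25} and Feizmohammadi and Kian \cite{FK25} replaced this by conditions that can be checked, such as a restriction on the support. They bound the density of the unexcited modes by complex analysis and then solve an inverse Sturm--Liouville problem with partial data. The authors of \cite{FK25} remark that results of this kind may be unavailable in higher dimensions. The multidimensional results, reviewed below, indeed share two features.
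\begin{itemize}
\item[\bf(H)] \emph{The unknowns satisfy a structural or genericity hypothesis, and the wave is measured on a hypersurface or an open set.}
\end{itemize}

We show that both features can be removed when the medium lies in a duct. Let $n\in\{2,3\}$, write $x=(y,s)\in\R^{n-1}\times\R$, and set
$$\Pi=\omega\times(0,\infty),\qquad \omega=\prod_{i=1}^{n-1}(0,\ell_i).$$
Let $\Lambda$ be the set of $\alpha\in\R^{n-1}$ with $\alpha_i\in\frac{\pi}{\ell_i}\{0,1,2,\ldots\}$, and let $\Lambda^*=\Lambda\setminus\{0\}$. The transversal modes and the corresponding harmonic functions are
$$\phi_\alpha(y)=\prod_i\cos(\alpha_iy_i),\qquad h_\alpha(y,s)=\phi_\alpha(y)\cosh(|\alpha|s).$$

\subsection{A uniqueness result with partial modal data}

For a compactly supported $w$, we put $M_w(\alpha)=\int_\Pi w\,h_\alpha\,dx$. Our first theorem concerns Calder\'on's linearized problem \cite{Ca80} when part of the data is missing. The missing part depends on a function $w$ over which we have no control.

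\begin{theorem}\label{thm_modal}
Let $w,\mu\in L^2(\Pi)$ have compact support in $\Pi$, and assume that $b_\alpha=M_w(\alpha)$ is nonzero for some $\alpha\in\Lambda^*$. Let $(p_\alpha)_{\alpha\in\Lambda^*}$ be a bounded family of nonzero numbers. If
\begin{equation}\label{modal}
(p_\alpha b_\beta+p_\beta b_\alpha)\int_\Pi\mu\,h_\alpha h_\beta\,dx=0\qquad\text{for all distinct }\alpha,\beta\in\Lambda^*,
\end{equation}
then $\mu=0$.
\end{theorem}

In the applications, $b_\alpha$ is the strength with which the source excites the mode $\alpha$, and $p_\alpha$ is the sensitivity of the microphone to that mode.

\subsection{Passive imaging with one microphone}

We consider the problem with rigid walls,
\begin{equation}\label{wave}
\begin{cases}
c^{-2}\p_t^2u-\Delta u=S&\text{in }(0,\infty)\times\Pi,\\
\p_\nu u=0&\text{on }(0,\infty)\times\p\Pi,\\
u(0,\cdot)=f,\quad\p_tu(0,\cdot)=g&\text{in }\Pi.
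\end{cases}
\end{equation}
We call $(c,f,g)$ \emph{admissible} if $c>0$, $c$ and $1/c$ belong to $L^\infty(\Pi)$, $f\in H^2(\Pi)$, $g\in H^1(\Pi)$, and $c-1$, $f$, $g$ have compact support in $\Pi$. For $S\in W^{1,\infty}((0,\infty);L^2(\Pi))$, the solution belongs to $C([0,\infty);H^2(\Pi))$ and its norm grows at most polynomially. In particular it is continuous up to the wall.

The microphone is a point $x_0=(y_0,0)$ of the end wall, with $y_0\in\overline\omega$. We assume:
\begin{itemize}
\item[\bf(A1)] if $n=3$, then $\ell_1^2/\ell_2^2$ is irrational;
\item[\bf(A2)] $\phi_\alpha(y_0)\neq0$ for all $\alpha\in\Lambda$.
\end{itemize}
Condition (A1) makes the numbers $|\alpha|$, $\alpha\in\Lambda$, distinct, which is automatic when $n=2$. Condition (A2) holds at the corner $x_0=0$ and at almost every point of the end wall. Our main result is the following.

\begin{theorem}\label{thm_main}
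Assume (A1) and (A2), and let $T\geq0$. For $j=1,2$, let $(c_j,f_j,g_j)$ be admissible and let $u_j$ solve \eqref{wave} with these data and $S=0$. Assume that $(f_1,g_1)\neq(0,0)$. If
\begin{equation}\label{data}
u_1(t,x_0)=u_2(t,x_0)\qquad\text{for all }t>T,
\end{equation}
then $c_1=c_2$, $f_1=f_2$ and $g_1=g_2$.
\end{theorem}

\begin{remark}
The speeds may be discontinuous or trapping, and there is no sign, smallness or genericity condition on the unknowns. Condition (A2) is necessary, and so is (A1) for a microphone in the corner; see Proposition~\ref{prop_sharp}.
\end{remark}

For photoacoustic tomography in the whole space, Finch and Hickmann \cite{FH13} treated radial speeds. Liu and Uhlmann \cite{LU15} used low-frequency expansions to treat constant speeds and special sources. That method was extended to ordered speeds and to harmonic differences $c_1^{-2}-c_2^{-2}$ in \cite{KM20}, to a local monotonicity condition in \cite{KU23}, and to piecewise constant speeds on balls in \cite{KL25}. Moradifam \cite{Mo26} assumes a known relation between the source and the speed. On closed manifolds, Feizmohammadi and Krupchyk \cite{FKr25} obtain generic uniqueness of a potential and the initial data from measurements on an open set. The geometry used here comes from the imaging literature. For a known speed, reflecting side walls were proposed in \cite{CAB07}, and a single detector in a reverberant cavity in \cite{CB09}.

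Let us explain how one function of time can determine functions of $n$ variables. Its Laplace transform has a square-root branch point at each cut-off frequency $|\alpha|$. Going once around that point exchanges the outgoing and incoming conditions in the mode $\alpha$, and in no other mode. The recording therefore contains the outcome of infinitely many experiments, one for each finite set of modes. Comparing the sets $\emptyset$, $\{\alpha\}$, $\{\beta\}$ and $\{\alpha,\beta\}$ at low frequency gives \eqref{modal} with $\mu=c_1^{-2}-c_2^{-2}$.

The continuation of the resolvent to these sheets is classical \cite{Gu89,Me93}. Isozaki, Kurylev and Lassas \cite{IKL10} used analytic continuation in the energy to solve an inverse problem with cylindrical ends, starting from the full scattering matrix of one end. Our count of the unexcited modes in Lemma~\ref{lem_density} follows the idea of \cite{Fe25,FK25}.

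\begin{remark}
Theorem~\ref{thm_main} uses an unbounded time interval and analytic continuation, and we claim no stability. It does not settle the problem in the whole space with a homogeneous exterior, where there are no cut-off frequencies. The rectangular shape is needed for Theorem~\ref{thm_modal}. In the appendix we remove it, at the price of measuring on an open set.
\end{remark}

\subsection{Imaging in the presence of persistent sources}

Question (Q3) of \cite{FK25} asks whether one active measurement determines a medium in which unknown sources remain active. It is answered there for a one-dimensional Schr\"odinger equation with a static source. In a duct, no active probe is needed as long as something can be heard.

We call a source \emph{admissible} if it is a finite sum of functions in $W^{1,\infty}((0,\infty);L^2(\Pi))$, each of which is supported in a fixed compact subset of $\Pi$ and is periodic in $t$ for large $t$. This includes static sources and sources of finite duration. The periods are not assumed to be known.

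\begin{theorem}\label{thm_sources}
Assume (A1) and (A2), and let $T\geq0$. For $j=1,2$, let $u_j$ solve \eqref{wave} with admissible $(c_j,f_j,g_j)$ and $S_j$. Assume that $u_1(\cdot,x_0)$ is not identically zero on $(0,\infty)$. If \eqref{data} holds, then $c_1=c_2$, and $u_1-u_2$ is supported in $[0,\infty)\times K$ for a compact set $K\subset\Pi$.
\end{theorem}

Thus the source and the initial state are determined up to those of a wave that never leaves a compact set. Such a wave cannot be heard at $x_0$.

\section{Proof of Theorem~\ref{thm_modal}}

Fix $\delta\in(0,\frac12)$ so small that all the supports lie in the box
$$K=\prod_i[\delta\ell_i,(1-\delta)\ell_i]\times[\delta,\delta^{-1}].$$
The set $\Pi\setminus K$ is connected. We write $L^2_K$ for the square integrable functions supported in $K$, and $\sigma_\alpha=\int_\omega\phi_\alpha^2\,dy$. For $w\in L^2_K$ we have $|M_w(\alpha)|\leq Ce^{|\alpha|/\delta}$. Separation of variables gives $W\in H^2_{\rm loc}(\overline\Pi)$ with $-\Delta W=w$ in $\Pi$, $\p_\nu W=0$ on $\p\Pi$, and
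\begin{equation}\label{potential}
W=as+\sum_{\alpha\in\Lambda^*}\frac{M_w(\alpha)}{\sigma_\alpha|\alpha|}\,\phi_\alpha(y)e^{-|\alpha|s}\qquad\text{for }s>\delta^{-1},
\end{equation}
where $a$ is a constant.

\begin{lemma}\label{lem_runge}
If $w\in L^2_K$ and $M_w=0$ on $\Lambda^*$, then $\int wv\,dx=0$ for every $v$ harmonic in $\R^n$.
\end{lemma}

\begin{proof}
By \eqref{potential} and analyticity, $W=as$ in $\Pi\setminus K$. The boundary condition at $s=0$ gives $a=0$. Hence $W$ is supported in $K$, and $\int wv=-\int W\Delta v=0$.
\end{proof}

\begin{lemma}\label{lem_density}
Let $w_1,\ldots,w_J\in L^2_K$. If the sets $A_i=\{\alpha\in\Lambda^*:M_{w_i}(\alpha)\neq0\}$ are nonempty and have finite pairwise intersections, then $J\leq\delta^{1-n}$.
\end{lemma}

\begin{proof}
Let $\Phi\not\equiv0$ be entire of exponential type, with $|\Phi(it)|\leq Ce^{\pi(1-\delta)|t|}$ for real $t$. Carleman's formula in the right half-plane \cite{Bo54} bounds the sum of $1/j$ over the positive integer zeros $j\leq R$ by $(1-\delta)\log R+O(1)$. Hence
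\begin{equation}\label{logdens}
\sum_{1\leq j\leq R,\ \Phi(j)\neq0}\frac1j\ \geq\ \delta\log R-O(1).
\end{equation}
If we replace $|\alpha|$ by $\sqrt{\alpha\cdot\alpha}$, then $M_w$ extends to an entire function of exponential type on $\C^{n-1}$. Put $\alpha_1=\pi z/\ell_1$ and, if $n=3$, fix a real $\alpha_2$. For imaginary $z$, the factor $\cosh(\sqrt{\alpha\cdot\alpha}\,s)$ is bounded on $K$, and $|\cos(\alpha_1y_1)|\leq e^{\pi(1-\delta)|z|}$. So \eqref{logdens} applies to $M_{w_i}$ on every line of $\Lambda$ that is parallel to the first axis and meets $A_i$. The same is true for the second axis.

If $n=2$, adding the $J$ inequalities gives $J\delta\leq1$. Let $n=3$. Applying \eqref{logdens} on a column that meets $A_i$, we see that the indices of the rows meeting $A_i$ have lower logarithmic density at least $\delta$. Hence some row meets at least $J\delta$ of the sets $A_i$. Adding the inequalities on this row gives $J\delta^2\leq1$.
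\end{proof}

We call a set $\V\subset\Lambda^*$ \emph{thick} in the following cases. For $n=2$, we require $\sum_{\alpha\in\V}|\alpha|^{-1}=\infty$. For $n=3$, we require that $\V$ have infinitely many limiting directions, that is, limits of $\alpha/|\alpha|$ along sequences in $\V$ with $|\alpha|\to\infty$.

\begin{lemma}\label{lem_thick}
Let $w\in L^2_K$. If $M_w$ is bounded on $\Lambda^*\setminus\V$ and is not identically zero on $\Lambda^*$, then $\V$ is thick.
\end{lemma}

\begin{proof}
Suppose that $\V$ is not thick. The terms of \eqref{potential} with $\alpha\notin\V$ sum to a function that is harmonic in all of $\Pi$. Subtract this function and $as$ from $W$, and call the result $W'$. Then $-\Delta W'=w$ in $\Pi$, $\p_\nu W'=0$ on the side walls, and
\begin{equation}\label{Wprime}
W'=\sum_{\alpha\in\V}a_\alpha\phi_\alpha(y)e^{-|\alpha|s}\quad\text{for }s>\delta^{-1},\qquad |a_\alpha|\leq Ce^{|\alpha|/\delta}.
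\end{equation}
Let $K'\subset\Pi$ be a closed box containing $K$ in its interior. For $v$ harmonic in $\R^n$,
\begin{equation}\label{green}
\int wv\,dx=\int_{\p K'}(W'\p_\nu v-v\,\p_\nu W')\,dS.
\end{equation}
We show that $M_w=0$, which is a contradiction.

\emph{The case $n=2$.} By even reflection across the wall $y=0$, the function $W'(0,s)$ is real analytic for $s>0$. By \eqref{Wprime} it is a power series in $\eta=e^{-\pi s/\ell_1}$, which thus continues analytically along $[0,1)$. The exponents have density zero, because the sum of their reciprocals is finite. Fabry's gap theorem \cite{Le40} says that such a series cannot be continued across any point of its circle of convergence. So its radius of convergence is at least one. The series \eqref{Wprime} therefore defines a harmonic function in $\Pi$, equal to $W'$ outside $K$. Then \eqref{green} vanishes for all $v$, in particular for $v=h_\alpha$.

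\emph{The case $n=3$.} Choose a nonzero homogeneous polynomial $P$ on $\R^2$, of degree $r\geq2$ and even in each variable, that vanishes at the finitely many limiting directions of $\V$. Then $P(\alpha)=o(|\alpha|^r)$ on $\V$, and $P(\p_y)\phi_\alpha=\pm P(\alpha)\phi_\alpha$. The functions
$$W_N=\frac{P(\p_y)^NW'}{(rN)!},\qquad N=0,1,2,\ldots,$$
are harmonic in $\Pi\setminus K$. Let $\epsilon>0$. For all but finitely many $\alpha\in\V$ and all $N$,
$$\frac{|P(\alpha)|^N}{(rN)!}\leq\frac{(\epsilon|\alpha|)^{rN}}{(rN)!}\leq(2\epsilon)^{rN}e^{|\alpha|/2}.$$
It follows from \eqref{Wprime} that $|W_N|^{1/N}\to0$ uniformly in $\{s>\delta^{-1}+1\}$.

On each compact subset of $\Pi\setminus K$, the Cauchy estimates for harmonic functions give $|W_N|\leq C^{N+1}$. We now apply the three-ball inequality \cite{KoM94} along chains of balls in $\Pi\setminus K$. It gives $|W_N|^{1/N}\to0$ uniformly near $\p K'$, and hence the same for $|\nabla W_N|^{1/N}$ on $\p K'$.

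Let $\zeta=(\zeta',\zeta_3)\in\C^3$ satisfy $\zeta\cdot\zeta=0$, and put $\widehat w(\zeta)=\int we^{\zeta\cdot x}dx$. Apply \eqref{green} with $v=e^{\zeta\cdot x}$ to the distribution $P(\p_y)^Nw$ and its potential $P(\p_y)^NW'$. For every $\epsilon>0$ we obtain
$$|P(\zeta')|^N\,|\widehat w(\zeta)|\leq C_\epsilon\,\epsilon^{rN}(rN)!\,e^{C|\zeta|}\qquad\text{for all }N\geq0,$$
with $C$ independent of $\epsilon$. Since $\sup_NX^{rN}/(rN)!\geq C_r^{-1}e^{X/2}$ for $X\geq0$, this gives
$$|\widehat w(\zeta)|\leq C'_\epsilon\exp\Big(C|\zeta|-\frac{|P(\zeta')|^{1/r}}{2\epsilon}\Big).$$
If $P(\zeta')\neq0$, taking $\epsilon$ small shows that the entire function $z\mapsto\widehat w(z\zeta)$ tends to zero at infinity. So it vanishes identically. By continuity, $\widehat w=0$ on the whole cone $\zeta\cdot\zeta=0$. Each $h_\alpha$ is a linear combination of exponentials $e^{\zeta\cdot x}$ with $\zeta$ in this cone, so $M_w=0$.
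\end{proof}

For the next lemma we recall the theorem on bounded moments of Mikusi\'nski and Ryll-Nardzewski \cite{MR53}. Let $0<\lambda_1<\lambda_2<\ldots$ satisfy $\inf_j(\lambda_{j+1}-\lambda_j)>0$ and $\sum_j1/\lambda_j=\infty$. If $\varphi\in L^1((0,R))$ and the integrals $\int_0^R\varphi(s)e^{\lambda_js}ds$ are bounded in $j$, then $\varphi=0$.

\begin{lemma}\label{lem_products}
Let $\V$ be thick and let $\mu\in L^2_K$. If $\int\mu\,h_\alpha v\,dx=0$ for all $\alpha\in\V$ and all $v$ harmonic in $\R^n$, then $\mu=0$.
\end{lemma}

\begin{proof}
\emph{The case $n=3$.} Let $\theta$ be a limiting direction with $\theta_1\theta_2\neq0$, and let $\alpha\to\infty$ in $\V$ with $\alpha/|\alpha|\to\theta$. Put $\zeta_\alpha=(i\alpha,|\alpha|)$, so that $\zeta_\alpha\cdot\zeta_\alpha=0$. Let $\xi\in\C^3$ satisfy $\xi\cdot(i\theta,1)=0$. We look for $\xi_\alpha=\xi+(0,0,z)$ with $(\xi_\alpha-\zeta_\alpha)\cdot(\xi_\alpha-\zeta_\alpha)=0$, that is,
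$$2z=\frac{\xi_\alpha\cdot\xi_\alpha}{|\alpha|}-2\,\xi\cdot\frac{\zeta_\alpha}{|\alpha|}.$$
For large $\alpha$ this equation has a solution $z$ that tends to zero. The function $v=e^{(\xi_\alpha-\zeta_\alpha)\cdot x}$ is then harmonic, and
$$8h_\alpha v=e^{\xi_\alpha\cdot x}(1+e^{-2i\alpha_1y_1})(1+e^{-2i\alpha_2y_2})(1+e^{-2|\alpha|s}).$$
Since $\alpha_1,\alpha_2\to\infty$, the Riemann--Lebesgue lemma gives $\int\mu e^{\xi\cdot x}dx=0$.

Thus the entire function $\widehat\mu$ vanishes on infinitely many complex hyperplanes through the origin. Each homogeneous term of its Taylor series vanishes on these hyperplanes and is therefore zero. Hence $\mu=0$.

\emph{The case $n=2$.} Write $z=y+is$ and let $\xi\in\C$. For $v=e^{(\xi+i\alpha)z}$ we have
$$4h_\alpha v=e^{\xi z}(1+e^{2i\alpha y})(1+e^{-2\alpha s}).$$
Letting $\alpha\to\infty$ in $\V$ gives $\int\mu e^{\xi z}dx=0$ for every $\xi\in\C$. For $v=e^{(\xi-i\alpha)z}$ we have
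$$4h_\alpha v=e^{\xi z}\big(1+e^{-2i\alpha z}+e^{2\alpha s}+e^{-2i\alpha y}\big).$$
The first two terms integrate to zero against $\mu$, by what was just shown. The last term is bounded in $\alpha$. Hence $\int\mu e^{\xi z}e^{2\alpha s}dx$ is bounded for $\alpha\in\V$. The theorem on bounded moments gives $\int\mu(y,s)e^{\xi y}dy=0$ for almost every $s$. Letting $\xi$ run over a countable dense set, we conclude that $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_modal}]
Put $\rho_\alpha=b_\alpha/p_\alpha$ and
$$A_\alpha=\{\beta\in\Lambda^*:M_{\mu h_\alpha}(\beta)\neq0\},\qquad\V=\{\alpha\in\Lambda^*:A_\alpha=\emptyset\}.$$
By \eqref{modal}, $A_\alpha\subset\{\alpha\}\cup\{\beta:\rho_\beta=-\rho_\alpha\}$. So $A_\alpha\cap A_{\alpha'}$ is finite whenever $\rho_\alpha\neq\rho_{\alpha'}$. By Lemma~\ref{lem_density}, $\rho$ takes only finitely many values on $\Lambda^*\setminus\V$. Hence $b_\alpha=\rho_\alpha p_\alpha$ is bounded there, and $\V$ is thick by Lemma~\ref{lem_thick}. For $\alpha\in\V$, Lemma~\ref{lem_runge} shows that $\mu h_\alpha$ is orthogonal to all harmonic functions. Lemma~\ref{lem_products} now gives $\mu=0$.
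\end{proof}

\section{Passive imaging: proof of Theorems \ref{thm_main} and \ref{thm_sources}}

Let $u$ solve \eqref{wave} with admissible data and source. Put $m=c^{-2}-1$, and let the box $K$ contain all the supports. For $\operatorname{Im}k>0$, the transform $U(k)=\int_0^\infty e^{ikt}u(t)\,dt$ satisfies
$$(-\Delta-k^2)U=F+k^2mU,\qquad F(k)=c^{-2}(g-ikf)+\int_0^\infty e^{ikt}S(t)\,dt.$$
The function $F$ extends meromorphically to $\C$, with values in $L^2_K$. Indeed, a term of $S$ that has period $\tau$ for large $t$ contributes an entire function divided by $1-e^{ik\tau}$.

For $\operatorname{Im}k>0$, let $\kappa_\alpha=\sqrt{|\alpha|^2-k^2}$ with positive real part, so that $\kappa_0=-ik$. The resolvent $G(k)$ of the Neumann Laplacian on $\Pi$ has the kernel
\begin{equation}\label{kernel}
\sum_{\alpha\in\Lambda}\frac{\phi_\alpha(y)\phi_\alpha(y')}{\sigma_\alpha\kappa_\alpha}\,\cosh\big(\kappa_\alpha\min(s,s')\big)\,e^{-\kappa_\alpha\max(s,s')}.
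\end{equation}
The part of the sum with $|\alpha|>R$ is holomorphic for $|k|<R$ as an operator from $L^2$ to $H^2$, and the remaining sum is finite. So $G:L^2_K\to H^2_{\rm loc}(\overline\Pi)$ continues meromorphically along every path that avoids the points $\pm|\alpha|$, $\alpha\in\Lambda^*$. Its only pole is a simple one at $k=0$.

The operator $k^2mG$ is therefore holomorphic along such paths, compact on $L^2_K$, and zero at $k=0$. By the analytic Fredholm theorem,
$$U=G(I-k^2mG)^{-1}F$$
continues meromorphically along the same paths.

Let $\E\subset\Lambda^*$ be finite. Take a path that starts and ends near $k=0$ and winds once around each point $|\alpha|$ with $\alpha\in\E$, and around no other branch point. By (A1), it changes the sign of $\kappa_\alpha$ exactly when $\alpha\in\E$. By \eqref{kernel}, it changes $G$ into
\begin{equation}\label{flip}
G+\sum_{\alpha\in\E}\gamma_\alpha\,e_\alpha\otimes e_\alpha,\qquad e_\alpha=\phi_\alpha(y)\cosh(\kappa_\alpha s),\qquad\gamma_\alpha=-\frac{2}{\sigma_\alpha\kappa_\alpha}.
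\end{equation}
We denote the resulting continuation of $U$ by $U_\E$. From now on $U$, $G$ and $\kappa_\alpha$ denote the original branches near $k=0$. We define the meromorphic germs
$$D_\E(k)=U_\E(k,x_0)-U(k,x_0),\qquad B_\alpha(k)=\int e_\alpha\,(F+k^2mU)\,dx.$$
Changing the recording $u(\cdot,x_0)$ on $(0,T)$ adds an entire function to $U(k,x_0)$, and this function cancels in $D_\E$. Hence
\begin{equation}\label{known}
\text{the restriction of $u(\cdot,x_0)$ to $(T,\infty)$ determines every $D_\E$.}
\end{equation}

\begin{lemma}\label{lem_expansion}
Let $p_\alpha=\phi_\alpha(y_0)$ and $\gamma_\alpha^0=\gamma_\alpha(0)$. For distinct $\alpha,\beta\in\Lambda^*$, as $k\to0$,
\begin{align}
D_{\{\alpha\}}&=\gamma^0_\alpha\,p_\alpha B_\alpha\,(1+O(k)),\label{single}\\
D_{\{\alpha,\beta\}}-D_{\{\alpha\}}-D_{\{\beta\}}&=k^2\gamma^0_\alpha\gamma^0_\beta\,(p_\alpha B_\beta+p_\beta B_\alpha)\int m\,h_\alpha h_\beta\,dx\notag\\
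&\qquad+O\big(|k|^3(|B_\alpha|+|B_\beta|)\big).\label{double}
\end{align}
\end{lemma}

\begin{proof}
For small $k$, let $\psi_\alpha$ be the solution of $\psi_\alpha=e_\alpha+k^2G(m\psi_\alpha)$, and put $Q_{\alpha\beta}=\int m\,e_\alpha\psi_\beta\,dx$. Since $k^2G=O(k)$, we have $\psi_\alpha=h_\alpha+O(k)$ in $H^2_{\rm loc}(\overline\Pi)$. Thus
\begin{equation}\label{lowfreq}
\psi_\alpha(x_0)=p_\alpha+O(k),\qquad Q_{\alpha\beta}=\int m\,h_\alpha h_\beta\,dx+O(k).
\end{equation}
By \eqref{flip},
$$U_\E=G(F+k^2mU_\E)+\sum_{\alpha\in\E}a_\alpha e_\alpha,\qquad a_\alpha=\gamma_\alpha\int e_\alpha(F+k^2mU_\E)\,dx.$$
The first equation gives $U_\E=U+\sum_{\alpha\in\E}a_\alpha\psi_\alpha$. The second then reads $a=\gamma(B+k^2Qa)$, where vectors and matrices are indexed by $\E$ and $\gamma$ is diagonal. Therefore
$$D_\E=\sum_{r\geq0}k^{2r}\,\psi(x_0)^{t}\,(\gamma Q)^r\gamma B.$$
Together with \eqref{lowfreq}, this gives \eqref{single}, since $p_\alpha\neq0$. On the left side of \eqref{double} the terms with $r=0$ cancel, and so do the terms with $r=1$ that contain a diagonal entry of $Q$. The remaining terms give the right side.
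\end{proof}

\begin{lemma}\label{lem_leading}
If $B_\alpha\equiv0$ for all $\alpha\in\Lambda^*$, then $u$ vanishes on $(0,\infty)\times(\Pi\setminus K)$. Otherwise, let $N\in\mathbb Z$ be the least order at $k=0$ of the germs $B_\alpha$, $\alpha\in\Lambda^*$, and write $B_\alpha=b_\alpha k^N+O(k^{N+1})$. Then there is $w\in L^2_K$ with $b_\alpha=M_w(\alpha)$ for all $\alpha\in\Lambda^*$.
\end{lemma}

\begin{proof}
By \eqref{kernel},
\begin{equation}\label{far}
U=\sum_{\alpha\in\Lambda}\frac{B_\alpha(k)}{\sigma_\alpha\kappa_\alpha}\,\phi_\alpha(y)e^{-\kappa_\alpha s}\qquad\text{for }s>\delta^{-1}.
\end{equation}
In the first case, $U=C(k)e^{iks}$ for large $s$, and hence in $\Pi\setminus K$ by analyticity in $x$. The boundary condition at $s=0$ gives $C=0$. By analyticity in $k$, $U$ vanishes outside $K$ whenever $\operatorname{Im}k>0$. So $u$ vanishes outside $K$.

In the second case, $N$ is well defined because $F+k^2mU$ has at most a pole at $k=0$. Consider the Laurent expansion $U=\sum_rk^rU_r$. The coefficients satisfy the Neumann condition and $\Delta U_r=-U_{r-2}$ in $\Pi\setminus K$, so they are real analytic there. For $r<N$, only the term $\alpha=0$ of \eqref{far} contributes to $U_r$. Hence $U_r$ equals a polynomial $P_r(s)$ for large $s$, and so in all of $\Pi\setminus K$.

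Let $P$ be a polynomial with $P''=-P_{N-2}$ and $P'(0)=0$, and put $W=U_N-P(s)$. Then $W$ satisfies the Neumann condition on $\p\Pi$, and $w=-\Delta W$ belongs to $L^2_K$. By \eqref{far}, for $\alpha\in\Lambda^*$ and large $s$, the coefficient of $\phi_\alpha$ in $W$ is $b_\alpha e^{-|\alpha|s}/(\sigma_\alpha|\alpha|)$. Green's formula on $\omega\times(0,R)$, with $R$ large, gives
$$M_w(\alpha)=\int_\omega(W\p_sh_\alpha-h_\alpha\p_sW)\big|_{s=R}\,dy=b_\alpha.\qedhere$$
\end{proof}

\begin{proposition}\label{prop_key}
Assume (A1) and (A2). Let $u_1,u_2$ solve \eqref{wave} with admissible data and sources, all supports being contained in $K$. If \eqref{data} holds and $u_1$ does not vanish identically on $(0,\infty)\times(\Pi\setminus K)$, then $c_1=c_2$ and $u_1=u_2$ on $(0,\infty)\times(\Pi\setminus K)$.
\end{proposition}

\begin{proof}
By \eqref{known}, the two solutions have the same germs $D_\E$. By \eqref{single}, their germs $B_\alpha$ satisfy $B^{(2)}_\alpha=B^{(1)}_\alpha(1+O(k))$ for each $\alpha\in\Lambda^*$. So Lemma~\ref{lem_leading} gives the same order $N$ and the same nonzero sequence $b=M_w$ for both. Comparing the coefficients of $k^{N+2}$ in \eqref{double}, we obtain \eqref{modal} with $\mu=c_1^{-2}-c_2^{-2}$. Theorem~\ref{thm_modal} yields $c_1=c_2$.

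Now $u_1-u_2$ solves \eqref{wave} with this speed and admissible data, and it vanishes at $x_0$ for $t>T$. Its germs $D_{\{\alpha\}}$ vanish, and by \eqref{single} so do its germs $B_\alpha$. Lemma~\ref{lem_leading} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_sources}]
Since $u_1$ is continuous up to the wall and $u_1(\cdot,x_0)\not\equiv0$, it does not vanish identically outside $K$. The claim follows from Proposition~\ref{prop_key}.
\end{proof}

It remains to show that a wave without sources cannot stay confined.

\begin{lemma}\label{lem_confined}
If $S=0$ and $u$ is supported in $[0,\infty)\times K$ with $K\subset\Pi$ compact, then $f=g=0$.
\end{lemma}

\begin{proof}
Extend $u$ by zero, and $c$ by one, to a ball containing $K$. Let $L$ be the Dirichlet realization of $-c^2\Delta$ in this ball. Then $U(k)=(L-k^2)^{-1}(g-ikf)$ for $\operatorname{Im}k>0$. This function is meromorphic in $\C$, and its values and residues are supported in $K$.

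Let $E_\lambda$ be the projection onto an eigenspace of $L$. The residues at $k=\pm\sqrt\lambda$ are nonzero multiples of $E_\lambda(g\mp i\sqrt\lambda f)$. They solve $\Delta v+\lambda c^{-2}v=0$ and vanish on an open set. By unique continuation for bounded potentials, they are zero. Hence $E_\lambda f=E_\lambda g=0$ for every $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
By Lemma~\ref{lem_confined}, $u_1$ does not vanish identically outside $K$. Proposition~\ref{prop_key} gives $c_1=c_2$ and $u_1=u_2$ outside $K$. Applying Lemma~\ref{lem_confined} to $u_1-u_2$, we obtain $f_1=f_2$ and $g_1=g_2$.
\end{proof}

\section{Sharpness of the hypotheses}

\begin{proposition}\label{prop_sharp}
Suppose that (A2) fails, or that $x_0=0$ and (A1) fails. Then there is a nonzero $f\in C_c^\infty(\Pi)$ such that the solution of \eqref{wave} with $c=1$, $g=0$ and $S=0$ vanishes at $x_0$ for all $t$.
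\end{proposition}

\begin{proof}
Suppose that (A2) fails, say $\cos(\pi jy_{0,1}/\ell_1)=0$ with $j\geq1$, and put $a=\ell_1/(2j)$. Extend a nonzero $\chi\in C_c^\infty((0,a))$ so that it is even about $0$ and odd about $a$. The extension vanishes near $0$ and $\ell_1$. Its cosine series contains only the odd multiples of the frequency $\pi j/\ell_1$, and all these cosines vanish at $y_{0,1}$. We take $f$ to be $\chi(y_1)$ times a bump function in the other variables.

Suppose next that $n=3$, $x_0=0$ and $\ell_1^2/\ell_2^2\in\mathbb Q$. Let $\Gamma=2\ell_1\mathbb Z\times2\ell_2\mathbb Z$, and let $O$ be the reflection of $\R^2$ in the line through $0$ and $(\ell_1,\ell_2)$. Its matrix in a basis of $\Gamma$ is rational, so $O\Gamma\subset J^{-1}\Gamma$ for some positive integer $J$. Let $\chi$ be the $J^{-1}\Gamma$-periodization of a small bump function centred at a point $y_*$. Put
$$f_0=\sum_R(\chi-\chi\circ O)\circ R,$$
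where $R$ runs over the four sign changes of the coordinates. Then $f_0$ is $\Gamma$-periodic and even in each variable, and its means over circles centred at $0$ vanish.

Since $O$ is not a sign change, a generic choice of $y_*$ and a small enough bump ensure that $f_0\neq0$ and that $f_0$ vanishes near $\p\omega$. Let $f=f_0(y)\eta(s)$ with $0\neq\eta\in C_c^\infty((0,\infty))$. By the method of images, $u$ is a free wave in $\R^3$ whose initial data have vanishing spherical means about the origin. Hence $u(t,0)=0$ for all $t$.
\end{proof}

\appendix
\section{Rooms of general shape}

Our aim in this appendix is to show that uniqueness for all speeds and all initial states is not special to rectangular ducts. Let $\Pi\subset\R^n$ be a smooth connected domain such that $\Pi_0=\Pi\cap\{s<0\}$ is bounded and $\Pi\cap\{s>-1\}=\omega\times(-1,\infty)$, where $\omega$ is a bounded smooth domain. As in \cite{FK25}, we now impose the Dirichlet condition on the walls.

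Let $\alpha_j^2$, with $\alpha_j>0$, be the Dirichlet eigenvalues of $\omega$, and let $\phi_j$ be real orthonormal eigenfunctions. For a function $v$ we write $[v]_j=\int_\omega v(y,0)\phi_j(y)\,dy$. Let $h_j$ be the harmonic function in $\Pi$ that vanishes on $\p\Pi$ and for which $h_j-(2\alpha_j)^{-1}\phi_je^{\alpha_js}$ decays as $s\to\infty$. We make two assumptions on the empty room:
\begin{itemize}
\item[\bf(B1)] the eigenvalues $\alpha_j^2$ are simple;
\item[\bf(B2)] the graph that joins $i\neq j$ when $[h_i]_j\neq0$ is connected.
\end{itemize}

Both are generic. For (B1), see \cite{Uh76}. For (B2), deform the wall in $\{s<-1\}$ along a vector field $X$. By Hadamard's formula, the derivative of $[h_i]_j$ is $\int_{\p\Pi}(X\cdot\nu)\,\p_\nu h_i\,\p_\nu h_j\,dS$. By unique continuation, neither normal derivative vanishes on an open part of the wall. So each condition $[h_i]_j\neq0$ holds on an open dense set of deformations, and Baire's theorem applies.

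\begin{theorem}\label{thm_room}
Assume (B1) and (B2). Let $K\subset\Pi_0$ be compact with $\Pi_0\setminus K$ connected, and let $\mathcal O\subset\Pi_0\setminus K$ be open and nonempty. Let $u$ and $\tilde u$ solve \eqref{wave} with $S=0$ and the Dirichlet condition, for admissible $(c,f,g)$ and $(\tilde c,\tilde f,\tilde g)$ with all supports in $K$. If $(f,g)\neq(0,0)$ and $u=\tilde u$ on $(T,\infty)\times\mathcal O$ for some $T\geq0$, then $(c,f,g)=(\tilde c,\tilde f,\tilde g)$.
\end{theorem}

\begin{proof}
Let $\mathcal H$ be the space of functions in $H^1(\Pi_0)$ that vanish on the walls. With $\kappa_j=\sqrt{\alpha_j^2-k^2}$, define
$$\mathfrak a(v,v')=\int_{\Pi_0}(\nabla v\cdot\nabla v'-k^2c^{-2}vv')\,dx+\sum_j\kappa_j[v]_j[v']_j.$$
The transform $U$ of $u$ satisfies $\mathfrak a(U,v)=\int Fv\,dx$ for all $v\in\mathcal H$. At $k=0$ the form is coercive. Along every path avoiding the points $\pm\alpha_j$, it is a holomorphic compact perturbation of this coercive form, because $\kappa_j-\alpha_j\to0$ as $j\to\infty$. So the solution operator continues meromorphically. By (B1), we may change the signs of the $\kappa_j$ with $j$ in any finite set $\E$, and we obtain continuations $U_\E$ as before. All quantities below are meromorphic germs at $k=0$.

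Define $\psi_j\in\mathcal H$ by $\mathfrak a(\psi_j,v)=[v]_j$. These functions are linearly independent, and $\psi_j=h_j$ at $k=0$. Put
$$A_{ij}=\frac{\delta_{ij}}{2\kappa_j}-[\psi_j]_i,\qquad B_j=[U]_j.$$
The change of signs subtracts $2\sum_{j\in\E}\kappa_j[v]_j[v']_j$ from $\mathfrak a$. Hence
\begin{equation}\label{roomflip}
U_\E-U=\sum_{j\in\E}(A_\E^{-1}B_\E)_j\,\psi_j,
\end{equation}
where $A_\E$ and $B_\E$ are the restrictions of $A$ and $B$ to $\E$. Here $\det A_\E\not\equiv0$, since a vector in the kernel gives a nonzero solution of the homogeneous problem on that sheet.

If all $B_j$ vanish, then $U$ vanishes for $s>0$, hence outside $K$, and $f=g=0$ by the proof of Lemma~\ref{lem_confined}. Therefore $B\neq0$.

The hypothesis gives $U_\E-U=\tilde U_\E-\tilde U$ on $\mathcal O$. Both sides solve the Helmholtz equation in $\Pi_0\setminus K$, so they agree there. Their difference $z$ is thus supported in $K$, and
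$$(\Delta+k^2\tilde c^{-2})z=-k^2\mu\,(U_\E-U),\qquad\mu=c^{-2}-\tilde c^{-2}.$$
Fix $l$ and integrate against $\tilde\psi_l$. By \eqref{roomflip},
\begin{equation}\label{paths}
(B'_\E)^tA_\E^{-1}B_\E=0\quad\text{for all finite }\E,\qquad\text{where }B'_j=\int\mu\,\tilde\psi_l\,\psi_j\,dx.
\end{equation}
Suppose that $B'\neq0$. By (B2), the graph of the nonzero germs $A_{ij}$ is connected. Let $\E=\{j_0,\ldots,j_r\}$ be a shortest path in this graph from the support of $B$ to the support of $B'$. Then $A_\E$ is tridiagonal, $B_\E$ is supported at $j_0$, and $B'_\E$ is supported at $j_r$. The left side of \eqref{paths} equals
$$\pm\frac{B_{j_0}\,A_{j_0j_1}\cdots A_{j_{r-1}j_r}\,B'_{j_r}}{\det A_\E}\neq0,$$
a contradiction. Hence $B'=0$. Setting $k=0$, we get $\int\mu\,h_lh_j\,dx=0$ for all $l$ and $j$.

Now let $w\in L^2_K$ be orthogonal to all $h_j$, and let $W$ solve $\mathfrak a(W,v)=\int wv\,dx$ at $k=0$. Then $[W]_j=\int wh_j\,dx=0$ for all $j$. So $W$ has zero Cauchy data on $\{s=0\}$ and is supported in $K$. Thus $w$ is orthogonal to every function harmonic in $\R^n$. Using this twice, we find that $\mu$ is orthogonal to all products of two such functions. Calder\'on's argument \cite{Ca80} gives $\mu=0$.

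Finally, apply \eqref{roomflip} with $\E=\{j\}$ to the wave $u-\tilde u$. Its germ $B_j$ satisfies $B_j\psi_j=0$ on $\mathcal O$. Since $h_j$ does not vanish identically on $\mathcal O$, all these germs are zero. As above, $f=\tilde f$ and $g=\tilde g$.
\end{proof}

\begin{thebibliography}{KoM94}
\bibitem[Bo54]{Bo54} R. P. Boas, \emph{Entire Functions}, Academic Press, 1954.
\bibitem[Ca80]{Ca80} A. P. Calder\'on, On an inverse boundary value problem, \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics}, Rio de Janeiro, 1980, 65--73.
\bibitem[CAB07]{CAB07} B. T. Cox, S. R. Arridge and P. C. Beard, Photoacoustic tomography with a limited-aperture planar sensor and a reverberant cavity, \emph{Inverse Problems} 23 (2007), S95--S112.
\bibitem[CB09]{CB09} B. T. Cox and P. C. Beard, Photoacoustic tomography with a single detector in a reverberant cavity, \emph{J. Acoust. Soc. Am.} 125 (2009), 1426--1436.
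\bibitem[Fe25]{Fe25} A. Feizmohammadi, Reconstruction of 1D evolution equations and their initial data from one passive measurement, 2025.
\bibitem[FK25]{FK25} A. Feizmohammadi and Y. Kian, Recovery of Sturm--Liouville operators from partial boundary spectral data and applications, arXiv:2509.04289.
\bibitem[FKr25]{FKr25} A. Feizmohammadi and K. Krupchyk, Inverse spectral problems with sparse data and applications to passive imaging on manifolds, arXiv:2507.22723.
\bibitem[FH13]{FH13} D. Finch and K. S. Hickmann, Transmission eigenvalues and thermoacoustic tomography, \emph{Inverse Problems} 29 (2013), 104016.
\bibitem[Gu89]{Gu89} L. Guillop\'e, Th\'eorie spectrale de quelques vari\'et\'es \`a bouts, \emph{Ann. Sci. \'Ecole Norm. Sup.} 22 (1989), 137--160.
\bibitem[IKL10]{IKL10} H. Isozaki, Y. Kurylev and M. Lassas, Forward and inverse scattering on manifolds with asymptotically cylindrical ends, \emph{J. Funct. Anal.} 258 (2010), 2060--2118.
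\bibitem[KL25]{KL25} Y. Kian and H. Liu, Uniqueness and stability in determining the wave equation from a single passive boundary measurement, arXiv:2507.10012.
\bibitem[KU23]{KU23} Y. Kian and G. Uhlmann, Determination of the sound speed and an initial source in photoacoustic tomography, arXiv:2302.03457.
\bibitem[KM20]{KM20} C. Knox and A. Moradifam, Determining both the source of a wave and its speed in a medium from boundary measurements, \emph{Inverse Problems} 36 (2020), 025002.
\bibitem[KoM94]{KoM94} J. Korevaar and J. L. H. Meyers, Logarithmic convexity for supremum norms of harmonic functions, \emph{Bull. London Math. Soc.} 26 (1994), 353--362.
\bibitem[Le40]{Le40} N. Levinson, \emph{Gap and Density Theorems}, Amer. Math. Soc., 1940.
\bibitem[LU15]{LU15} H. Liu and G. Uhlmann, Determining both sound speed and internal source in thermo- and photo-acoustic tomography, \emph{Inverse Problems} 31 (2015), 105005.
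\bibitem[Me93]{Me93} R. B. Melrose, \emph{The Atiyah--Patodi--Singer Index Theorem}, A K Peters, 1993.
\bibitem[MR53]{MR53} J. Mikusi\'nski and C. Ryll-Nardzewski, A theorem on bounded moments, \emph{Studia Math.} 13 (1953), 51--55.
\bibitem[Mo26]{Mo26} A. Moradifam, Simultaneous recovery of the initial source and sound speed for the wave equation under a constitutive constraint, arXiv:2607.19799.
\bibitem[Pi79]{Pi79} A. Pierce, Unique identification of eigenvalues and coefficients in a parabolic problem, \emph{SIAM J. Control Optim.} 17 (1979), 494--499.
\bibitem[SU09]{SU09} P. Stefanov and G. Uhlmann, Thermoacoustic tomography with variable sound speed, \emph{Inverse Problems} 25 (2009), 075011.
\bibitem[SU13a]{SU13a} P. Stefanov and G. Uhlmann, Recovery of a source term or a speed with one measurement and applications, \emph{Trans. Amer. Math. Soc.} 365 (2013), 5737--5758.
\bibitem[SU13b]{SU13b} P. Stefanov and G. Uhlmann, Instability of the linearized problem in multiwave tomography of recovery both the source and the speed, \emph{Inverse Probl. Imaging} 7 (2013), 1367--1377.
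\bibitem[Uh76]{Uh76} K. Uhlenbeck, Generic properties of eigenfunctions, \emph{Amer. J. Math.} 98 (1976), 1059--1078.
\end{thebibliography}

\end{document}
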